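\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\nz}[1]{\|#1\|_0}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Short Proofs of Identifiability in Blind Gain and Phase Calibration with Subspace and Sparsity Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blind gain and phase calibration (BGPC) asks for a vector $\lambda$ and a matrix $X$, given $A$ and the product $\diag(\lambda)AX$. Li, Lee and Bresler found conditions under which the solution is unique up to a transformation group, for subspace, joint sparsity and sparsity models. We give short, self-contained proofs of their theorems at full strength. For subspace and joint sparsity models, one matrix multiplication removes the unknown amplitudes. The subspace theorem then follows from the independence of eigenspaces, and the theorem for jointly sparse signals from one inclusion of sets. The theorem for piecewise constant signals follows by summing a filter over intervals. For Bernoulli--Gaussian signals, a parameter count and one union bound replace the estimates previously imported from dictionary learning, and give explicit constants. As a by-product, we obtain a necessary and sufficient condition on the jump locations of piecewise constant signals.
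\end{abstract}

\noindent\textbf{\textit{Index terms---}} uniqueness, bilinear inverse problem, blind gain and phase calibration, multichannel blind deconvolution, joint sparsity

\section{Introduction}

In a bilinear inverse problem, two unknowns are to be recovered from their product. Some changes of the unknowns, such as reciprocal scaling, leave the product fixed, so the best one can hope for is uniqueness up to a group. Li, Lee and Bresler \cite{LLB} developed this point of view and applied it to blind gain and phase calibration (BGPC), a model shared by inverse rendering, sensor arrays and multichannel blind deconvolution. Their main result is a sufficient condition for identifiability in BGPC, stated as one theorem for each signal model.

In this paper, we prove this result for all the models. The table shows what our arguments remove from the original ones.

\begin{center}\small
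\begin{tabular}{p{3.6cm}p{6.4cm}p{4.6cm}}
\hline
Model (theorem in \cite{LLB}) & No longer needed & Used instead\\
\hline
Subspace (3.3) & Nested choices of bases, an augmented matrix, comparison of expansions & The rows of $A$ are eigenvectors of one matrix\\[3pt]
Jointly sparse, 1D and 2D (4.3, 4.12) & Deletion of columns, pseudo-inverse parametrization of a circulant matrix & One inclusion of sets, in any finite abelian group\\[3pt]
Piecewise constant (4.20) & The same, and a three-case analysis of the rows of an explicit matrix & A constant with zero sum on an interval is zero\\[3pt]
Bernoulli--Gaussian (5.2) & Two random matrix lemmas from \cite{SWW} & A parameter count and one union bound\\
\hline
\end{tabular}
\end{center}

The remaining two theorems of \cite{LLB}, numbered 2.8 and 5.1 there, already have short proofs. We include them for completeness, with essentially the original arguments. None of the proofs in the body of this paper relies on a cited result.

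Section~\ref{sec:bip} contains the general criterion and the lemma that removes the amplitudes. Sections~\ref{sec:sub}, \ref{sec:joint} and \ref{sec:sparse} treat subspace, joint sparsity and sparsity constraints, and Section~\ref{sec:disc} concludes. The appendix sharpens the result for piecewise constant signals and is not used elsewhere.

\subsection{Notations}

The entries of a vector $x$ are $x(j)$, and $x$ is \emph{non-vanishing} if none of them is zero. The standard basis vectors are $\delta_j$. We write $A^{(J,:)}$ and $A^{(:,J)}$ for the rows and the columns of $A$ indexed by $J$, and $\calR(A)$ for the row space. The \emph{joint support} of a matrix is the set of indices of its nonzero rows, and $\nz{\cdot}$ counts nonzero entries. The symbols $\odot$, $./$ and $\circledast$ stand for entrywise product, entrywise division and circular convolution. A \emph{generalized permutation matrix} is a permutation matrix times an invertible diagonal matrix.

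\subsection{Problem Statement}

Let $A\in\bbC^{n\times m}$ have full column rank, and let $\Omega\subset\bbC^{m\times N}$. The measurement is $Y=\diag(\lambda_0)AX_0$, where $\lambda_0\in\bbC^n$ and $X_0\in\Omega$ are nonzero. The problem is
\[
\text{(BGPC)}\qquad \text{find } (\lambda,X)\in\bbC^n\times\Omega\quad\text{s.t.}\quad\diag(\lambda)AX=Y.
\]
There are three scenarios.
\begin{enumerate}
\item[(I)] \emph{Subspace constraint:} $n>m$ and $\Omega=\bbC^{m\times N}$.
\item[(II)] \emph{Joint sparsity constraint:} $n=m$, and $\Omega$ consists of the matrices with at most $s$ nonzero rows.
\item[(III)] \emph{Sparsity constraint:} $n=m$ and $\Omega=\{X:\nz{X}\le s\}$.
\end{enumerate}
The pair $(\lambda_0,X_0)$ is \emph{identifiable up to a group} if its orbit contains all solutions. In (I), the group consists of the scalings $(\lambda,X)\mapsto(\lambda/\sigma,\sigma X)$, $\sigma\ne0$. In (II) and (III), it is the group $\scrT_A$ of those maps
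\[
(\lambda,X)\mapsto(\lambda./\gamma,\;P_\gamma X),\qquad P_\gamma=A^{-1}\diag(\gamma)A,
\]
for which $P_\gamma$ is a generalized permutation matrix.

Throughout, $(\lambda_1,X_1)$ is an arbitrary solution, and $J$ and $K$ are the joint supports of $X_0$ and $X_1$. Once $\lambda_0$ and $\lambda_1$ are known to be non-vanishing, we put $\gamma=\lambda_0./\lambda_1$, so that $AX_1=\diag(\gamma)AX_0$. Since $A$ is injective, the two solutions differ by a scaling if $\gamma$ is constant. They differ by an element of $\scrT_A$ if $P_\gamma$ is a generalized permutation matrix. So only $\gamma$ has to be determined.

\subsection{Related Work}

The subspace theorem originates in the work of Nguyen, Liu and Do on inverse rendering \cite{NLD,ND}, and \cite{LLB} gives a second proof. The shortest other route we know goes through coding theory. A dimension count shows that $\diag(\gamma)$ preserves the column space of $A$. The diagonal matrices with this property form an algebra, this algebra has a basis of disjoint projectors, and the projectors split the column space; see Randriambololona \cite{Ran} and Mirandola and Z\'emor \cite[Lemmas 2.7 and 2.10]{MZ}. Our proof reads the same splitting directly from the eigenspaces of one matrix, with no dimension count and no classification of subalgebras. The eigenspace observation is standard linear algebra, and we claim no priority for it. We have not seen the proofs in \cite{NLD,ND}.

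For the joint sparsity theorems, the only earlier proofs we know are those of Li, Lee and Bresler. We keep two of their ideas: comparing translates of the support, and observing that a missing jump makes the filter constant on a translate. Later results lower the sample complexity for generic subspaces or dictionaries \cite{LLB2,KK}, or analyze algorithms for random jointly sparse signals \cite{WGY}. They do not contain the deterministic statements proved here.

The Bernoulli--Gaussian theorem is derived in \cite{LLB} from the work of Spielman, Wang and Wright \cite{SWW}; see also Luh and Vu \cite{LV}. That work estimates the union of the supports of a set of rows in three ranges of sizes. It then bounds the probability of many cancellations, and separately bounds the weight of each row. We follow its plan of counting columns and then cancellations. However, we compare a combination of rows directly with one of its own rows, so a single estimate suffices. Our cancellation lemma is a form of the classical principle that the rank of a generic matrix depends only on its zero pattern \cite{Edm}. As we recall it, the conference version of \cite{SWW} also has an almost-sure statement of this kind for Gaussian entries.

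\section{Identifiability of Bilinear Inverse Problems}\label{sec:bip}

Let $\calF$ be a bilinear map restricted to $\Omega_1\times\Omega_2$. Let $\scrT$ be a group of bijections $\calT(x,y)=(\calT_1x,\calT_2y)$ of this set with $\calF\circ\calT=\calF$. A solution is a pair in $\Omega_1\times\Omega_2$ with the same image as $(x_0,y_0)$.

\begin{theorem}[{\cite[Theorem 2.8]{LLB}}]
The orbit of $(x_0,y_0)$ contains all solutions if and only if both of the following hold:
\begin{enumerate}
\item Every solution $(x,y)$ has $x=\calT_1x_0$ for some $\calT\in\scrT$.
\item The orbit contains every solution of the form $(x_0,y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is clear. Given a solution $(x,y)$, take $\calT$ from Condition 1. The solution $\calT^{-1}(x,y)$ has first component $x_0$, so it lies in the orbit by Condition 2. Hence $(x,y)$ does too.
\end{proof}

We will not need this criterion. Our starting point for BGPC is that linearly independent rows of $X_0$ can be cancelled from the equation.

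\begin{lemma}\label{lem:cancel}
Suppose that $\lambda_0$ is non-vanishing and that the nonzero rows of $X_0$ are linearly independent. If $A^{(:,J)}$ has no zero row, then $\lambda_1$ is non-vanishing. Whenever $\lambda_1$ is non-vanishing, there is a matrix $M$, with joint support contained in $K$, such that
\begin{equation}\label{eq:key}
AM=\diag(\gamma)A^{(:,J)}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $R$ with $X_0R=I^{(:,J)}$ and put $M=X_1R$. Then $\diag(\lambda_1)AM=YR=\diag(\lambda_0)A^{(:,J)}$, which gives both claims.
\end{proof}

\section{BGPC with a Subspace Constraint}\label{sec:sub}

\begin{definition}
The row space of $A$ is \emph{decomposable} if $\calR(A)=\calR(A^{(L,:)})\oplus\calR(A^{(L^c,:)})$ for some partition of the row indices into non-empty sets $L$ and $L^c$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.3]{LLB}}]
In scenario (I), assume that:
\begin{enumerate}
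\item $\lambda_0$ is non-vanishing.
\item $X_0$ has rank $m$.
\item $A$ has rank $m$, and $\calR(A)$ is not decomposable.
\end{enumerate}
Then $(\lambda_0,X_0)$ is identifiable up to scaling.
\end{theorem}

\begin{proof}
A zero row of $A$ would give a decomposition, so there is none. By Lemma~\ref{lem:cancel}, $AM=\diag(\gamma)A$. That is, the $j$th row of $A$ is a left eigenvector of $M$ with eigenvalue $\gamma(j)$. The sum of the eigenspaces of $M$ is direct. So if $\gamma$ were not constant, the set $L=\{j:\gamma(j)=\gamma(1)\}$ would decompose $\calR(A)$.
\end{proof}

\section{BGPC with a Joint Sparsity Constraint}\label{sec:joint}

\subsection{Ambiguities and Transformation Groups}

Index the rows of $X$ by an abelian group $G$ of order $n$, and let $F$ be the normalized Fourier matrix of $G$. The 1D and 2D DFT matrices correspond to $G=\bbZ_n$ and $G=\bbZ_{\sqrt n}\times\bbZ_{\sqrt n}$. By the convolution theorem,
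\begin{equation}\label{eq:conv}
F^{-1}\diag(\gamma)Fx=c\circledast x,\qquad c=n^{-1/2}F^{-1}\gamma.
\end{equation}
For non-vanishing $\gamma$, convolution with $c$ is invertible. It is a generalized permutation exactly when $c$ has one nonzero entry. Thus $\scrT_F$ acts on $X$ by scaled circular shifts.

\subsection{Identifiability of Jointly Sparse Signals}

\begin{definition}
A set $J\subset G$ is \emph{periodic} if $t+J=J$ for some $t\neq0$.
\end{definition}

\begin{theorem}[{\cite[Theorems 4.3 and 4.12]{LLB}}]
In scenario (II) with $A=F$, assume that:
\begin{enumerate}
\item $\lambda_0$ is non-vanishing.
\item $X_0$ has rank $s$, and hence $|J|=s$.
\item $J$ is not periodic.
\end{enumerate}
Then $(\lambda_0,X_0)$ is identifiable up to $\scrT_F$.
\end{theorem}

\begin{proof}
No entry of $F$ is zero, so Lemma~\ref{lem:cancel} applies. By \eqref{eq:key} and \eqref{eq:conv}, the columns of $M$ are the translates $c\circledast\delta_j$, $j\in J$. Therefore
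\[
\supp(c)+J\subset K.
\]
Since $|K|\le|J|$, every $t\in\supp(c)$ satisfies $t+J=K$. As $J$ is not periodic, there is only one such $t$.
\end{proof}

\subsection{Identifiability of Piecewise Constant Signals}

Now let $G=\bbZ_n=\{0,\dots,n-1\}$; our index $0$ is index $1$ in \cite{LLB}. The difference matrix $D$ records the initial value and the jumps of a signal:
\[
(Du)(0)=u(0),\qquad (Du)(k)=u(k)-u(k-1)\quad(k\ne0).
\]
Column $j$ of $D^{-1}$ is the step $u_j$, the indicator vector of $\{j,\dots,n-1\}$. Let $U_L$ be the span of the steps $u_j$, $j\in L$. It has dimension $|L|$ and consists of the signals $u$ with $\supp(Du)\subset L$.

\begin{definition}
A set $S\subset\bbZ_n$ is \emph{friendly} if $S=\bbZ_n$, or if for every $Q\subset\bbZ_n$ of size $n-|S|$, the translates $S+q$, $q\in Q$, cover all but at most one point and have a connected intersection graph.
\end{definition}

For $n\geq4$, a two-point set $S=\{0,j\}$ is not friendly. Indeed, we may choose $Q$ to contain $0$ and avoid $\pm j$, and then $S$ meets none of the other $n-3$ translates. Hence $s\ge2$ in the next theorem.

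\begin{theorem}[{\cite[Theorem 4.20]{LLB}}]\label{thm:pc}
In scenario (II) with $A=FD^{-1}$ and $n\geq4$, restrict $\lambda$ to non-vanishing vectors, and assume that:
\begin{enumerate}
\item $\lambda_0$ is non-vanishing.
\item $X_0$ has rank $s$, and hence $|J|=s$.
\item $0\notin J$.
\item $S=J\cup\{0\}$ is friendly.
\end{enumerate}
Then $(\lambda_0,X_0)$ is identifiable up to scaling.
\end{theorem}

\begin{proof}
By \eqref{eq:key} and \eqref{eq:conv}, convolution with $c$ maps $U_J$ into $U_K$. It is injective and $|K|\le s$, so $|K|=s$ and it maps $U_J$ onto $U_K$. The constant vector $u_0$ is an eigenvector outside $U_J$, so it is outside $U_K$ too. Thus $0\notin K$, and $T=K\cup\{0\}$ has the same size as $S$.

Put $h(i)=c(-i)$, so that $(c\circledast u_j)(k)=\sum_{i=j}^{n-1}h(i-k)$. For $j\in J$ this signal lies in $U_K$, so it vanishes at $0$ and has no jump outside $T$:
\begin{equation}\label{eq:two}
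\sum_{i=j}^{n-1}h(i)=0,\qquad\qquad h(j-k)=h(-k)\quad(k\notin T).
\end{equation}
Cut $\{0,\dots,n-1\}$ just before each point of $J$, and let $I_j$ be the interval starting at $j\in J$. By the first identity, $h$ has sum zero on each $I_j$. By the second, $h$ is constant on each of the $n-|S|$ translates $S-k$, $k\notin T$. Let $W$ be the union of these translates.

If $W$ is non-empty, friendliness shows that $h$ is constant on $W$ and that $W$ misses at most one point. Then $W$ contains one of the $s\ge2$ intervals $I_j$, so the constant is zero. In any case, $h$ vanishes on $W$.

Finally, since $|S|=|T|$ and $0\in T$,
\begin{equation}\label{eq:W}
x\notin W\iff S-x\subset T\iff S-x=T\ \Longrightarrow\ x\in S.
\end{equation}
So $h$ vanishes outside $S$, and its sum over $I_j$ reduces to $h(j)=0$. Hence $c$ is a multiple of $\delta_0$, and $\gamma$ is constant.
\end{proof}

\section{Universal Sufficient Condition for BGPC with a Sparsity Constraint}\label{sec:sparse}

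In this section, $A$ is any invertible matrix.

\begin{theorem}[{\cite[Theorem 5.1]{LLB}}]\label{thm:univ}
In scenario (III), assume that:
\begin{enumerate}
\item $\lambda_0$ is non-vanishing.
\item The only invertible $P$ with $\nz{PX_0}\le\nz{X_0}$ are generalized permutation matrices.
\item $\nz{X_0}=s$.
\end{enumerate}
Then $(\lambda_0,X_0)$ is identifiable up to $\scrT_A$.
\end{theorem}

\begin{proof}
Suppose that $\lambda_1(j)=0$. Then the nonzero row $a=A^{(j,:)}$ satisfies $aX_0=0$, and $n\ge2$ because $X_0\ne0$. Choose $i\ne k$ with $a(k)\ne0$. For small $\varepsilon>0$, the matrix $I+\varepsilon\delta_ia$ is invertible, fixes $X_0$, and has at least two nonzero entries in row $i$. This contradicts Condition 2. So $\lambda_1$ is non-vanishing, and Condition 2 applies to $P_\gamma$, because $\nz{P_\gamma X_0}=\nz{X_1}\le s$.
\end{proof}

To check Condition 2 for a random matrix, we must bound the cancellation in a combination of rows. For a set $S$ of row indices, let $E(S)$ be the union of the supports of these rows of $X_0$. The next lemma says that $k$ free coefficients can cancel at most $k$ entries.

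\begin{lemma}\label{lem:generic}
Suppose that the nonzero entries of $X_0$ are algebraically independent over $\bbQ$. If a complex row vector $v$ has support $S$ of size $k+1$, then $\nz{vX_0}\ge|E(S)|-k$.
\end{lemma}

\begin{proof}
Scale $v$ so that one of its entries is $1$. Suppose that $vX_0$ vanishes at $q$ positions of $E(S)$. In each of these columns of $X_0$, mark one nonzero entry whose row index is in $S$. We can solve for the marked entry rationally in terms of $v$ and the unmarked entries of its column. Hence all $\nz{X_0}$ nonzero entries lie in a field generated over $\bbQ$ by $\nz{X_0}-q+k$ numbers. Comparing transcendence degrees gives $q\le k$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.2]{LLB}, with explicit constants}]\label{thm:bg}
Let $\lambda_0$ be non-vanishing. Let the entries of $X_0$ be independent, each standard Gaussian with probability $\theta$ and zero otherwise. Assume that $\frac1n<\theta<\frac14$ and $N\ge24\,n\ln n$. Then, with probability at least $1-e^{-\theta N/8}$, the pair $(\lambda_0,X_0)$ is the unique minimizer, up to $\scrT_A$, of $\nz{X}$ subject to $\diag(\lambda)AX=Y$.
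\end{theorem}

\begin{proof}
Fix a row index $j$ and a set $L$ of $k\geq1$ other row indices. The number $Z_{j,L}=|E(L)\setminus E(\{j\})|$ is binomial, with $N$ trials and success probability
\[
p=(1-\theta)\bigl(1-(1-\theta)^k\bigr)\ \ge\ \frac34\max\Bigl\{\theta,\frac{k}{2n}\Bigr\}\ \ge\ \frac14\Bigl(\theta+\frac kn\Bigr).
\]
Here we used $(1-\theta)^k\le e^{-k/n}\le1-\frac k{2n}$. By Markov's inequality,
\[
\Pr(Z_{j,L}\le k)\le2^k\,\mathbb{E}\,2^{-Z_{j,L}}=2^k(1-p/2)^N\le2^kn^{-3k}e^{-\theta N/8}.
\]
For each $k$ there are at most $n^{2k}$ pairs $(j,L)$, and $\sum_{k\ge1}(2/n)^k<1$ since $n\ge5$. So, with probability at least $1-e^{-\theta N/8}$, we have $Z_{j,L}>|L|$ for all pairs. In particular, $X_0\neq0$.

Almost surely Lemma~\ref{lem:generic} applies as well, since each of the countably many nonzero rational polynomials vanishes only on a null set. Then every $v$ with support $\{j\}\cup L$ satisfies
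\begin{equation}\label{eq:heavier}
\nz{vX_0}\ \ge\ |E(\{j\})|+Z_{j,L}-|L|\ >\ \nz{X_0^{(j,:)}}.
\end{equation}

Given an invertible $P$, choose a permutation $\pi$ such that all entries $(i,\pi(i))$ of $P$ are nonzero. By \eqref{eq:heavier}, row $i$ of $PX_0$ has more nonzero entries than row $\pi(i)$ of $X_0$, unless row $i$ of $P$ has a single nonzero entry, in which case the counts are equal. Summing over $i$ gives Condition 2 of Theorem~\ref{thm:univ}. That theorem, with $s=\nz{X_0}$, completes the proof.
\end{proof}

\section{Discussion}\label{sec:disc}

Under the rank hypotheses of \cite{LLB}, the subspace and joint sparsity theorems are statements about the single equation $AM=\diag(\gamma)A^{(:,J)}$. Reading it by rows gives the subspace theorem, and reading it by columns gives the theorems for jointly sparse and piecewise constant signals. The rank hypothesis is essential to this reduction, so the method does not reach the smaller sample sizes treated for generic $A$ in \cite{LLB2}.

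In Theorem~\ref{thm:bg}, the Gaussian distribution is used only for algebraic independence, and any distribution with a density would do. Discrete amplitudes, which the estimates of \cite{SWW} allow, are not covered.

\appendix
\section{The Exact Condition for Piecewise Constant Signals}

The proof of Theorem~\ref{thm:pc} uses friendliness only to show that $h$ vanishes on $W$. This step can be carried out under a weaker hypothesis, which is also necessary. We use Kneser's theorem \cite{Kne}: if $Q$ and $S$ are non-empty subsets of a finite abelian group, and $H=\{g:g+Q+S=Q+S\}$ is the stabilizer of their sum, then
\[
|Q+S|\ge|Q+H|+|S+H|-|H|.
\]
The consequence we need, a gain of at least $|S|/2$, is a bound of Olson \cite{Ols}. We derive it below together with its equality case.

\begin{proposition}
In scenario (II) with $A=FD^{-1}$ and $n\ge3$, assume Conditions 1--3 of Theorem~\ref{thm:pc}. Then $(\lambda_0,X_0)$ is identifiable up to scaling if and only if $s\ge2$ and $J$ generates $\bbZ_n$. This holds whether or not $\lambda$ is restricted to non-vanishing vectors.
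\end{proposition}

\begin{proof}
The entry of $\sqrt n\,Fu_j$ at an $n$th root of unity $\omega$ is $n-j$ if $\omega=1$, and $(\omega^j-1)/(1-\omega)$ otherwise. So $A^{(:,J)}$ has no zero row exactly when $J$ generates $\bbZ_n$.

\emph{Necessity.} If $A^{(:,J)}$ has a zero row, double the corresponding entry of $\lambda_0$. If $J=\{j\}$ generates $\bbZ_n$, choose $k\in\{1,n-1\}\setminus\{j\}$, move the nonzero row of $X_0$ to position $k$, and take $\lambda_1=\lambda_0\odot(Fu_j)./(Fu_k)$. Either change gives a solution with non-vanishing $\lambda_1$ that is not a scaling of $(\lambda_0,X_0)$.

\emph{Sufficiency.} By Lemma~\ref{lem:cancel}, $\lambda_1$ is non-vanishing. We keep the notation of the proof of Theorem~\ref{thm:pc}, and must show that $h$ vanishes on $W$. We may assume that $S\ne\bbZ_n$, since otherwise $W$ is empty. Put $r=|S|\ge3$. The set $S$ contains $0$ and generates $\bbZ_n$, so it meets at least two cosets of each proper subgroup $H$. Hence
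\begin{equation}\label{eq:half}
|S+H|-|H|\ \ge\ |S+H|/2\ \ge\ r/2,
\end{equation}
and equality throughout forces $|H|=r/2$.

Suppose that $h$ is not constant on $W$, and let $b$ be any of its values there. Split the $n-r$ shifts $q=-k$, $k\notin T$, into non-empty sets $Q_1$ and $Q_2$, according to whether or not $h=b$ on $S+q$. The sets $Q_1+S$ and $Q_2+S$ are disjoint, so their stabilizers are proper. Kneser's theorem and \eqref{eq:half} give
\[
n\ \ge\ |Q_1+S|+|Q_2+S|\ \ge\ (n-r)+r/2+r/2\ =\ n.
\]
Thus $W=\bbZ_n$, and the level set $\{h=b\}=Q_1+S$ is invariant under a subgroup of order $r/2>1$. A cyclic group has only one subgroup of that order, so it is the same for every $b$. Then $c$ is invariant under a shift $g\ne0$, and $c\circledast(\delta_0-\delta_g)=0$. This contradicts invertibility, so $h$ is constant on $W$.

By \eqref{eq:W}, the complement of $W$ lies in $S$ and in a single coset of the stabilizer of $S$. Since $S$ is a union of at least two such cosets, $W$ contains at least $r/2>1$ points of $S$. One of them is some $j\in J$, and then $I_j\subset W$. The sum of $h$ over $I_j$ is zero, so $h$ vanishes on $W$.
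\end{proof}

\end{document}
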